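\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\Ef}{{\mathbb E}}
\newcommand{\Ff}{{\mathbb F}}
\newcommand{\Rf}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title{Krein and Absolute Bounds for\\ Approximately Strongly Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We determine the asymptotically optimal Krein bound for approximately
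  strongly regular graphs. It improves Ihringer's bound on the deviation
  $\sigma$ by a factor of $\sqrt{v}$. We also prove an absolute bound
  which is stronger than the classical one even for strongly regular graphs.
  Our applications include the following:

  \smallskip

  (1) A primitive strongly regular graph of order $v$ and degree $k$ has
  second eigenvalue $r = O(k^{3/4} + v^{1/2})$. If its smallest eigenvalue is $-m$
  and it is neither a Latin square graph nor a Steiner graph, then $r = O(m^3)$.
  The previous bound was $O(m^5)$.

  \smallskip

  (2) A cap in $\PG(n,q)$ has size $O(q^{3n/4})$ as soon as the number
  of secants through an exterior point has variance $O(q^{n/2+3})$.
\end{abstract}

\section{Introduction}

If the parameters of a regular graph violate one of the existence conditions for
strongly regular graphs (SRGs), then its numbers of common neighbors
have to fluctuate. We ask by how much.

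\medskip

Let $\Gamma$ be a finite simple $k$-regular graph of order $v$, neither complete
nor edgeless. Let $\lambda$ and $\mu$ be the average number of common
neighbors of two adjacent, respectively, two distinct nonadjacent vertices.
Following Ihringer \cite{Ih}, we call $\Gamma$ {\it approximately strongly regular}
with parameters $(v,k,\lambda,\mu;\sigma)$ if both numbers have variance at
most $\sigma^2$. The case $\sigma=0$ is that of SRGs, for which we refer to \cite{BvM}.
Throughout,
\[
  d = |\lambda-\mu|, \qquad p = k/v,
\]
and $r \geq 0 \geq s$ are the roots of $x^2-(\lambda-\mu)x-(k-\mu)$.
Asymptotic notation refers to a sequence of graphs, and $f=\Omega(g)$ means $g = O(f)$.

Suppose that $\mu>\lambda$, $k=o(v)$, and $k = o(d^{3/2})$. The Krein bound
excludes SRGs with such parameters. Ihringer's version of it is
$\sigma \geq (1+o(1))\, d^{3/2}v^{-1}$ \cite[Prop.~3.4]{Ih}.
For $1$-walk-regular graphs which satisfy a flatness condition on their eigenspaces,
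he obtains $\sigma \geq (1+o(1))\, d^{5/4}v^{-3/4}k^{1/2}$ \cite[Prop.~3.5]{Ih}.
Our first result gives the correct answer in general.

\begin{Theorem}[Krein Bound]\label{thm:krein}
  Consider a family of approximately strongly regular graphs with $\mu>\lambda$,
  $k=o(v)$, and $k \leq d^{3/2}$, in which two distinct vertices have at most
  $\Delta$ common neighbors. Then
  \[
    \sigma^2 \geq \Big(1-\frac{k^2}{d^3}-o(1)\Big) \frac{k d^3}{\Delta v}.
  \]
  In particular, $\sigma \geq (1-o(1))\, d^{3/2} v^{-1/2}$ if $k = o(d^{3/2})$.
\end{Theorem}

One can always take $\Delta=k$. With this choice, \S\ref{sec:ex_krein} gives graphs
with asymptotic equality for every possible order of magnitude of $(v,k,d)$.
Ihringer's conditional bound is $(1+o(1))(\mu/d)^{1/4}$ times ours. For
$\lambda=o(\mu)$ its extra hypotheses are therefore unnecessary, while
for $d=o(\mu)$ our examples show that they cannot be dropped.

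{\medskip\footnotesize
The toy example of \cite{Ih} has $v\sim\lambda^{11}$, $k\sim\lambda^{10}$, and $\mu\sim\lambda^9$.
There the unconditional lower bound on $\sigma$ rises from $\lambda^{2.5}$ to $\lambda^8$.\par}

\medskip

For $\lambda>\mu$ the relevant condition is the absolute bound.
It excludes primitive SRGs with $\sqrt{v}\,k=o(d^2)$, and \cite[Prop.~3.7]{Ih} gives
$\sigma \geq (\frac13+o(1))k/v$ in this range. (Disjoint unions of cliques need to be excluded there.)
Ihringer asks for a better bound \cite[\S6]{Ih}. The following is our main result.

\begin{Theorem}[Absolute Bound]\label{thm:abs}
  There is a constant $c_0>0$ such that every approximately strongly regular graph
  with $\lambda>\mu$ and $k \leq v/2$ satisfies
  \[
    \sigma^2 + \frac{k^2}{v} \geq c_0 \Big(1-\frac dk\Big)^2
    \min\Big( \frac{d^4}{kv},\ \frac{d^2k^2}{v^2} \Big).
  \]
\end{Theorem}

Let $d/k$ be bounded away from $1$. Then $\sigma=\omega(k/\sqrt v)$
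whenever $d=\omega(k^{3/4}+\sqrt v)$, and this range contains the one above.
Theorem \ref{thm:abs} is tight up to a constant factor for $k^3=O(vd^2)$ and for $k \sim v/2$,
see \S\ref{sec:ex_abs}. We do not know whether it is tight in between.

\medskip

Theorem \ref{thm:abs} also has consequences for $\sigma=0$. For a primitive SRG, Pyber \cite{Py} showed
$r<v^{1/4}k^{1/2}$, and Babai and Wilmes \cite{BW}, using work of Metsch \cite{Me} and improving on Spielman \cite{Sp},
showed $r=O(v^{1/2}+k^{3/2}v^{-1/2})$.
In terms of $m=-s$, Neumaier \cite{Ne} proved $\mu=O(m^4)$, and $r=O(m^2\mu)$
except for Latin square graphs and Steiner graphs. Koolen, Lv, Markowsky, and Park \cite{KLMP}
improved the latter to $r=O(m\mu)$. This gives $r=O(m^5)$, $k=O(m^6)$, and $v=O(m^8)$,
the best bounds of which we are aware.

\begin{Corollary}[Bounds for SRGs]\label{cor:srg}
  Let $\Gamma$ be a primitive strongly regular graph with eigenvalues $k>r>-m$.
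  \begin{enumerate}[(i)]
   \item We have $r=O(k^{3/4}+v^{1/2})$.
   \item If $\Gamma$ is neither a Latin square graph nor the block graph of a Steiner system,
   then $r=O(m^3)$, $k=O(m^4)$, and $v=O(m^6)$.
  \end{enumerate}
\end{Corollary}

Part (i) improves on both \cite{Py} and \cite{BW} whenever $k=\omega(v^{2/3})$ and $k=o(v)$.

\medskip

We prove bounds for arbitrary regular graphs in \S\ref{sec:bounds} and deduce the two
theorems in \S\ref{sec:asrg}. After the examples in \S\ref{sec:ex}, we apply our results
in \S\ref{sec:app} to SRGs and to the two extremal problems of \cite{Ih}, caps and clique-free graphs.

\section{Bounds}\label{sec:bounds}

Let $A$ be the adjacency matrix of $\Gamma$. We write $I$, $J$, and $j$ for the identity matrix,
the all-ones matrix, and the all-ones vector, $\circ$ for the entrywise product,
and $X \preceq Y$ if $Y-X$ is positive semidefinite.
The {\it restricted} eigenvalues are the $v-1$ eigenvalues of $A$ on $j^\perp$.
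As in \cite{Ih}, put
\[
  E = A^2-kI-\lambda A-\mu(J-I-A) = (A-rI)(A-sI)-\mu J.
\]
The diagonal of $E$ is zero. Its entries sum to zero over the adjacent pairs
and over the nonadjacent pairs, and $\tr(E^2)\leq v(v-1)\sigma^2$.
Counting paths of length two gives $k\lambda+(v-k-1)\mu=k(k-1)$.
Hence, $(k-r)(k-s)=\mu v$, $r \leq k$, and $Ej=0$.

\subsection{Krein Bounds}

{\footnotesize We use the classical argument with a threefold Hadamard product, but
apply it to a square. Such products are also used outside of association schemes,
for instance in \cite{JMTZ}.\par}

\begin{Proposition}[Krein Bound for Regular Graphs]\label{prop:krein}
  Suppose that two distinct vertices of $\Gamma$ have at most $\Delta$ common neighbors.
  Put $\gamma=(k-r)/v$. Then
  \[
    \big(\Delta+3\gamma(r-s)\big)\,\frac{\tr(E^2)}{v}
    \geq (r-s)^3\big(k(1-\gamma)^3-(r+\gamma)^3-(v-k-1)\gamma^3\big).
  \]
\end{Proposition}
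\begin{proof}
  Put $N=rI-A+\gamma J$. Its entries are $r+\gamma$ on the diagonal, $\gamma-1$ on adjacent
  pairs, and $\gamma$ elsewhere. From $\mu=\gamma(k-s)$ we get
  \[
    G := N^2=(A-rI)^2-\gamma(k-r)J=(r-s)N+E.
  \]
  As $G$ is positive semidefinite, so is $G\circ G\circ G$. Thus,
  \begin{align*}
    0\leq\sum_{a,b}G_{ab}^3
    ={}&(r-s)^3\sum_{a,b}N_{ab}^3+3(r-s)^2\sum_{a,b}N_{ab}^2E_{ab}\\
     &+\sum_{a,b}\big(3(r-s)N_{ab}+E_{ab}\big)E_{ab}^2.
  \end{align*}
  The second sum vanishes, since $N$ is constant on each of the three kinds of pairs.
  In the third sum, $N_{ab}\leq\gamma$ and $E_{ab}\leq\Delta$ for $a\neq b$.
  Evaluating the first sum gives the claim.
\end{proof}

For a primitive SRG the left-hand side is zero, and we recover the Krein condition for $s$.

\subsection{Absolute Bounds}

For the rest of \S\ref{sec:bounds} we equip the vertex set $V$ and its powers with the
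uniform probability measure $\pi$, with expectation $\Ef$. A kernel $X\colon V^2\to\Rf$ acts on
$L^2(V)$ by $(Xg)(a)=\Ef_b X(a,b)g(b)$. Products, eigenvalues, and traces refer to this action.
We write $\|\cdot\|$ for the Hilbert--Schmidt norm and $\|\cdot\|_\op$ for the operator norm.
So $\tr\, X=\Ef_aX(a,a)$ and $\|X\|^2=\Ef\, X(a,b)^2$. Put
\[
  W(a,b)=A_{ab}-p, \qquad K=W^2/p.
\]
The eigenvalues of $W$ are $0$ and the numbers $u/v$ with $u$ restricted, and $\|W\|^2=p(1-p)$.
The kernel $K$ is positive semidefinite with diagonal $1-p$, so $|K|\leq1$.
The common neighborhood of $a$ and $b$ has measure $p(K(a,b)+p)$.

Given $0<\alpha<1$, put
\[
  \theta=\alpha p, \qquad f=\frac{p}{\theta^2}=\frac1{\alpha^2p},\qquad
  D=K-\alpha W=\frac{W^2-\theta W}{p}, \qquad \eps=\|D\|.
\]
The next result says that the spectrum of $W$ cannot be too close to $\{0,\theta\}$.

\begin{Proposition}[Absolute Bound for Regular Graphs]\label{prop:abs}
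  There is a constant $c_0>0$ such that
  $\eps^2\geq c_0(1-\alpha)^2\min(\alpha^4p,\alpha^2p^2)$ whenever $0<p\leq\frac12$ and $0<\alpha<1$.
\end{Proposition}

We begin with what the rank argument of Delsarte, Goethals, and Seidel \cite{DGS} gives.

\begin{Lemma}\label{lem:rank}
  If $0<p\leq\frac12$, then $\eps\geq\frac1{320}(1-\alpha)\alpha^2p$.
\end{Lemma}
\begin{proof}
  We may assume that $\eps\leq\frac14(1-\alpha)\alpha^2p$.
  Let $K_0$ be the part of $K$ which belongs to the eigenvalues $w\geq\theta/2$ of $W$.
  It has rank at most $4f$, and $0\preceq K_0\preceq K$, so $|K_0|\leq1$.
  All other eigenvalues satisfy $|w-\theta|\geq\max(|w|,\theta/2)$. Hence, $\|K-K_0\|\leq\eps$ and
  $\tr(K-K_0)\leq4p\eps^2/\theta^2\leq(1-\alpha)/4$. Put
  \[
    M(a,b)=\big(K_0(a,b)-\alpha(1-p)\big)\big(K_0(a,b)+\alpha p\big).
  \]
  For each pair, one factor is $(K_0-\alpha W)(a,b)$ and the other has absolute value at most $2$.
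  So $\|M\|\leq4\eps$. The rank of $M$ is at most $(4f+1)^2\leq25f^2$. By convexity,
  \[
    \tr\, M\geq\big(\tr\, K_0-\alpha(1-p)\big)\big(\tr\, K_0+\alpha p\big)\geq\tfrac{1-\alpha}4\cdot\tfrac14.
  \]
  Now use $\tr\, M\leq\sqrt{\mathrm{rank}\, M}\,\|M\|$.
\end{proof}

Suppose that Proposition \ref{prop:abs} is false. Then there is a sequence of graphs and of
values of $\alpha$ with $\eps^2=o((1-\alpha)^2\min(\alpha^4p,\alpha^2p^2))$. By Lemma \ref{lem:rank},
this sequence satisfies
\begin{equation}\label{eq:hyp}
  \alpha\to0,\qquad p\to0,\qquad \eps=o(\alpha^2\sqrt p),\qquad \eps=o(\alpha p).
\end{equation}
We show in \S\ref{sec:find} that the graphs then contain many sets of measure about $\theta$
which are almost cliques. In \S\ref{sec:count} we show that there is no room for them.

\subsection{Finding Near-Cliques}\label{sec:find}

{\footnotesize The tensor $S$ below is an approximate version of the Norton algebra of an
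eigenspace, cf.\ \cite{CGS}. We show that it is almost associative and that this forces near-cliques.
Bondarenko, Prymak, and Radchenko \cite{BPR} used polynomials of degree four in the
Euclidean representation of an SRG to bound its number of $4$-cliques from below.\par}

\begin{Lemma}\label{lem:clique}
  Assume \eqref{eq:hyp} and put $\eta=10^{-6}$. For all but finitely many graphs of the sequence the following holds.
  For each symmetric set $Z\subseteq V^2$ with $\pi(Z)\leq\eta p$ there is a set $Q\subseteq V$ with
  $\pi(Q)\leq1.01\theta$ such that the adjacent pairs in $Q^2\setminus Z$ have measure at least $0.99\theta^2$.
\end{Lemma}
\begin{proof}
  The letter $\delta$ denotes a positive quantity which tends to $0$ sufficiently slowly. It is
  chosen anew in each step, and neither $\delta$ nor any $o(1)$-term depends on $Z$.
  Note that $\theta^2f=p$.

  \medskip\noindent
  {\it Step 1: An eigenspace.}
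  Let $F$ be the projection onto the sum $U$ of the eigenspaces of $W$ with $|w-\theta|\leq\delta\theta$.
  Comparing eigenvalues gives
  \begin{equation}\label{eq:WF}
    \|W-\theta F\|\leq\frac{\|W^2-\theta W\|}{\delta\theta}=\frac{\eps}{\delta\alpha}=o(\alpha\sqrt p).
  \end{equation}
  In particular, $\dim U=\|F\|^2=(1+o(1))f$. From $\alpha\theta F\preceq(1-\delta)^{-2}K$ we get
  $|\theta F|\leq2/\alpha$ pointwise. So \eqref{eq:WF} yields
  $\|\theta^2F\circ F-W\circ W\|=o(\sqrt p)$. Moreover, $W\circ W=(1-2p)W+p(1-p)$, so
  $\|W\circ W-\theta F\|=o(\sqrt p)$. Thus, $L=\theta F\circ F$ satisfies
  \begin{equation}\label{eq:LF}
    \|L-F\|=o(\sqrt f).
  \end{equation}

  \medskip\noindent
  {\it Step 2: Two symmetric tensors.}
  Use an orthonormal basis $(\varphi_i)$ of $U$ as coordinates and put
  $\xi_a=\sqrt\theta\,(\varphi_i(a))_i$. Then $\ip{\xi_a}{\xi_b}=\theta F(a,b)$ and $\Ef\,\xi_a\xi_a^T=\theta I$.
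  For $i=1,2$ define $\Phi_i\colon L^2(V)\to U^{\otimes i}$ by $\Phi_ig=\theta^{-1/2}\,\Ef\, g(a)\xi_a^{\otimes i}$.
  Then $\Phi_1\Phi_1^*=I$, $\Phi_1^*\Phi_1=F$, and $\Phi_2^*\Phi_2=L$. The operators
  \[
    S_0=\Phi_2\Phi_1^*=\theta^{-1}\Ef\,\xi_a^{\otimes3},\qquad T=\Phi_2\Phi_2^*=\theta^{-1}\Ef\,\xi_a^{\otimes4}
  \]
  are symmetric tensors, that is, invariant under all permutations of their indices.
  By \eqref{eq:LF}, we have $\|T\|=\|L\|=(1+o(1))\sqrt f$, $\|S_0^*S_0-I\|=o(\sqrt f)$, and
  \[
    \|T-S_0S_0^*\|=\|(I-F)L(I-F)\|=o(\sqrt f).
  \]

  Next we remove the large singular values of $S_0$. Let $\Pi$ be the spectral projection of $S_0^*S_0$
  for the eigenvalues at most $1+\delta$. The other eigenvalues $x$ satisfy $x\leq x^2\leq4(x-1)^2/\delta^2$.
  So both $\|S_0(I-\Pi)\|$ and $\|S_0(I-\Pi)S_0^*\|$ are $o(\sqrt f)$. Put
  \[
    S=(1+\delta)^{-1/2}(\Pi\otimes\Pi)S_0\Pi.
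  \]
  This is a symmetric tensor with $\|S\|_\op\leq1$ as a map $U\to U\otimes U$. By symmetry,
  $\|S-S_0\|\leq3\|S_0(I-\Pi)\|+\delta\|S_0\|$. Since also $\|S_0\Pi\|_\op\leq2$, we obtain
  \begin{equation}\label{eq:S}
    \|S\|^2=(1+o(1))f,\qquad\|S-S_0\|=o(\sqrt f),\qquad\|SS^*-T\|=o(\sqrt f).
  \end{equation}
  Let $S_i$ be the symmetric matrix $(S_{ihl})_{h,l}$ and put $\Psi=\sum_iS_i\otimes S_i$.
  We have $\sum_iS_i^2=S^*S\preceq I$ and $\pm2S_i\otimes S_i\preceq S_i^2\otimes I+I\otimes S_i^2$.
  Furthermore, $\Psi$ arises from $SS^*$ by a permutation of the four indices, and this permutation fixes $T$. Hence,
  \begin{equation}\label{eq:Psi}
    \|\Psi\|_\op\leq1,\qquad\|\Psi-T\|=o(\sqrt f).
  \end{equation}

  \medskip\noindent
  {\it Step 3: Projections.}
  We identify $U\otimes U$ with the matrices on $U$. Put $M_b=S\xi_b=\sum_i\xi_{b,i}S_i$.
  As $S_i\xi_b$ is the $i$th column of $M_b$, we have $M_b^2=\Psi\xi_b^{\otimes2}$.
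  Also, $\Ef\, M_b^2=\theta S^*S\preceq\theta I$. By \eqref{eq:S} and \eqref{eq:Psi},
  \begin{align*}
    \Ef\|M_b\|^2&=\theta\|S\|^2=(1+o(1))\theta f,\\
    \Ef\ip{M_b^2}{M_b}&=\theta\ip{\Psi S_0}{S}=\theta\ip{\Psi}{SS^*}+o(\theta f)=(1+o(1))\theta f,\\
    \Ef\|M_b^2\|^2&=\theta\,\tr(\Psi^2T)\leq\theta\|\Psi\|\|T\|=(1+o(1))\theta f.
  \end{align*}
  Thus, $\Ef\|M_b^2-M_b\|^2=o(\theta f)$. Let $P_b$ be the spectral projection of $M_b$ for the
  eigenvalues at least $1-\delta$. Then $\|M_b-P_b\|\leq\|M_b^2-M_b\|/\delta$ and $P_b\preceq(1-\delta)^{-2}M_b^2$. So
  \begin{equation}\label{eq:P}
    \Ef\|M_b-P_b\|^2=o(\theta f),\quad\Ef\,\tr\, P_b=(1+o(1))\theta f,\quad\Ef\, P_b\preceq(1+o(1))\theta I.
  \end{equation}

  \medskip\noindent
  {\it Step 4: A set of triples.}
  Put $g(a,b,c)=\xi_a^TM_b\xi_c$ and $\tilde g(a,b,c)=\xi_a^TP_b\xi_c$. The function $g$ is symmetric in its three arguments.
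  Every matrix $X$ satisfies $\Ef_{a,c}(\xi_a^TX\xi_c)^2=\theta^2\|X\|^2$. Hence,
  \[
    \Ef\, g^2=(1+o(1))\theta p,\qquad\Ef\,\tilde g^2=(1+o(1))\theta p,\qquad\Ef(g-\tilde g)^2=o(\theta p).
  \]
  We claim that $\tilde g$ is close to $\{0,1\}$-valued. First, by \eqref{eq:P},
  \[
    \Ef\,\tilde g^4=\theta^2\,\Ef\,\tr\big((T(P_b\otimes P_b))^2\big)
    \leq\theta^2\,\Ef\,\tr\big(T^2(P_b\otimes I)\big)\leq(1+o(1))\theta p.
  \]
  Second, $\Ef\,\tilde g^3=\theta^2\,\Ef\|P_b^{\otimes3}S_0\|^2$. To evaluate this, let $X^{(i)}$ denote a matrix $X$
  acting on the $i$th index of a tensor, and write $Y_b\approx Y'_b$ if $\Ef\|Y_b-Y'_b\|^2=o(\theta f)$.
  As $\|X^{(i)}S\|\leq\|X\|$, we have $P_b^{(i)}S\approx M_b^{(i)}S$. The tensor $M_b^{(i)}S$ is obtained by
  contracting one index of $SS^*$ with $\xi_b$ and permuting the other three. By \eqref{eq:S} and the symmetry of $T$,
  \[
    P_b^{(i)}S\approx\Big(\sum\nolimits_h\xi_{b,h}T_{hxyz}\Big)_{x,y,z}\qquad\text{for }i=1,2,3.
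  \]
  The right-hand side does not depend on $i$, and the $P_b^{(i)}$ are commuting projections. So
  $P_b^{\otimes3}S\approx P_b^{(1)}S$. Also, $P_b^{\otimes3}S_0\approx P_b^{\otimes3}S$ by \eqref{eq:S} and the last part of \eqref{eq:P}.
  Therefore, $\Ef\|P_b^{\otimes3}S_0\|^2=\theta\|T\|^2+o(\theta f)$, that is, $\Ef\,\tilde g^3=(1+o(1))\theta p$.

  Together, $\Ef(\tilde g^2-\tilde g)^2=o(\theta p)$. The distance of a real number $x$ from $\{0,1\}$ is at most $2|x^2-x|$.
  So the symmetric set $\cG=\{g\geq\frac12\}\subseteq V^3$ satisfies
  \begin{equation}\label{eq:G}
    \Ef(g-1_\cG)^2=o(\theta p).
  \end{equation}

  \medskip\noindent
  {\it Step 5: Degrees.}
  Put $\rho(b,c)=\theta^{-1}\Ef_a\, g(a,b,c)^2$. Then $\Ef\rho=(1+o(1))p$, and
  $\rho(b,c)=\|M_b\xi_c\|^2=\ip{\xi_c^{\otimes2}}{\Psi\xi_b^{\otimes2}}$. So $\rho=\theta\,\Phi_2^*\Psi\Phi_2$. We have
  \[
    \|\Phi_2^*\Psi\Phi_2\|^2=\tr(\Psi T\Psi T)\leq\|T\|^2,\qquad
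    \ip{\Phi_2^*\Psi\Phi_2}{F}=\ip{\Psi}{S_0S_0^*}=(1+o(1))f.
  \]
  Hence, $\|\rho-\theta F\|^2=o(p)$. With \eqref{eq:WF} this gives
  \begin{equation}\label{eq:rho}
    \Ef(\rho(b,c)-A_{bc})^2=o(p).
  \end{equation}

  \medskip\noindent
  {\it Step 6: The set $Q$.}
  Let $\cN$ be the set of adjacent pairs $(b,c)\notin Z$ with $|\rho(b,c)-1|\leq\delta$ and
  $\Ef_a(g-1_\cG)(a,b,c)^2\leq\delta\theta$. It is symmetric. By \eqref{eq:G} and \eqref{eq:rho},
  $p\geq\pi(\cN)\geq(1-\eta-o(1))p$. Let $\cH$ consist of the triples in $\cG$ whose three pairs lie in $\cN$, and put
  $Q_{bc}=\{a:(a,b,c)\in\cH\}$. This set is empty unless $(b,c)\in\cN$. In that case the two conditions on $(b,c)$ give
  $\pi(Q_{bc})\leq(\sqrt{1+\delta}+\sqrt\delta)^2\theta=(1+o(1))\theta$. Furthermore,
  \[
    \Ef\big(g^2\,1_{(b,c)\notin\cN}\big)=\theta\big(\Ef\rho-\Ef(\rho1_\cN)\big)\leq(\eta+o(1))\theta p.
  \]
  By the symmetry of $g$ and Step 4, we conclude that $\Ef(\tilde g-1_\cH)^2\leq(3\eta+o(1))\theta p$.

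  Consider the symmetric kernels $X_b=\tilde g(\cdot,b,\cdot)$ and $Y_b=1_\cH(\cdot,b,\cdot)$. The first is
  $\theta$ times a projection of rank $\tr\, P_b$. The second is nonnegative with row averages $\pi(Q_{bc})$.
  So both have operator norm at most $(1+o(1))\theta$, and both $\Ef\|X_b\|^2$ and $\Ef\|Y_b\|^2$ are at most $(1+o(1))\theta p$.
  The identity $\tr\, X^3-\tr\, Y^3=\tr((X-Y)(X^2+XY+Y^2))$ and the Cauchy--Schwarz inequality give
  \[
    \Ef\,\tr\, Y_b^3\geq\theta^3\,\Ef\,\tr\, P_b-(3\sqrt{3\eta}+o(1))\theta^2p\geq0.99\,\theta^2p.
  \]
  On the other hand, $\Ef\,\tr\, Y_b^3\leq\Ef_{b,c}\,\pi(\cN\cap Q_{bc}^2)$. As $\pi(\cN)\leq p$, one of the sets $Q_{bc}$ is as required.
\end{proof}

\subsection{Counting Near-Cliques}\label{sec:count}

{\footnotesize Babai and Wilmes \cite{BW} bound the size of the cliques in a clique geometry by counting
intersecting pairs of cliques. What follows is a robust substitute for this count.\par}

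\begin{proof}[Proof of Proposition \ref{prop:abs}]
  Assume \eqref{eq:hyp}. Put $\ell=\lfloor\eta f/2\rfloor$. We choose $Q_1,\ldots,Q_\ell$ one after another by
  Lemma \ref{lem:clique}, using $Z_i=Q_1^2\cup\cdots\cup Q_{i-1}^2$ for $Q_i$. This is possible as $\ell(1.01\theta)^2\leq\eta p$.
  For $a\in Q_i$, let $R_i(a)$ be the set of neighbors $b\in Q_i$ of $a$ with $(a,b)\notin Z_i$.
  For fixed $a$, these sets are pairwise disjoint. Put
  \[
    C_i=\{a\in Q_i:\pi(R_i(a))\geq0.95\theta\}.
  \]
  From $0.99\theta^2\leq1.01\theta\,\pi(C_i)+0.95\theta\,(1.01\theta-\pi(C_i))$ we get $\pi(C_i)\geq\theta/2$.

  Let $\kappa(a,b)$ be the number of $i$ with $a,b\in C_i$. Each such $i$ satisfies
  $\pi(R_i(a)\cap R_i(b))\geq0.89\theta$. Comparing with the common neighborhood of $a$ and $b$,
  and with the neighborhood of $a$, we find that pointwise
  \begin{equation}\label{eq:kappa}
    0.89\,\alpha\kappa\leq K+p\leq\alpha+p+D,\qquad\kappa\leq2/\alpha.
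  \end{equation}
  Put
  \[
    \beta=\Ef\,\kappa(\kappa-1)=\sum_{i\neq h}\pi(C_i\cap C_h)^2.
  \]
  The mean of $\kappa(a,a)$ is at least $\ell\theta/2$, which tends to infinity. By convexity,
  $\sum_{i\neq h}\pi(C_i\cap C_h)=\Omega(\ell^2\theta^2)$. By the Cauchy--Schwarz inequality,
  \begin{equation}\label{eq:beta}
    \beta=\Omega(\ell^2\theta^4)=\Omega(p^2).
  \end{equation}
  After passing to a subsequence, we are in one of the following two cases.

  \medskip\noindent
  {\it Case $p\leq\alpha/10$.} By \eqref{eq:kappa}, we have $D\geq0.3\alpha\kappa$ wherever $\kappa\geq2$.
  So $\eps^2\geq0.09\alpha^2\beta=\Omega(\alpha^2p^2)$, contrary to \eqref{eq:hyp}.

  \medskip\noindent
  {\it Case $p>\alpha/10$.} Let $i\neq h$, let $\chi$ be the indicator function of $C_i\cap C_h$, and put $X=Q_i\cup Q_h$.
  Then $\pi(X)\leq2.02\theta$, and each $a\in C_i\cap C_h$ has neighbors of measure at least $1.9\theta$ in $X$.
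  So $(W1_X)(a)\geq1.8\theta$, as $p\to0$. Hence,
  \[
    \ip{\chi}{K\chi}=\frac{\|W\chi\|^2}p\geq\frac{\ip{W\chi}{1_X}^2}{p\,\pi(X)}\geq1.6\,\alpha\,\pi(C_i\cap C_h)^2.
  \]
  Summing over $i\neq h$ gives $\Ef(K\kappa(\kappa-1))\geq1.6\alpha\beta$. Put $D_+=\max(D,0)$. Then $K\leq\alpha+D_+$, and
  $\kappa\leq2(11p+D_+)/\alpha$ by \eqref{eq:kappa}. Therefore,
  \[
    0.6\,\alpha\beta\leq\Ef(D_+\kappa^2)\leq\frac{22p}\alpha\,\Ef(D_+\kappa)+\frac2\alpha\,\Ef(D_+^2\kappa)
    \leq\frac{22p}\alpha\,\eps\|\kappa\|+\frac{4\eps^2}{\alpha^2}.
  \]
  Here $\|\kappa\|^2=\beta+\sum_i\pi(C_i)^2\leq\beta+p$. By \eqref{eq:hyp}, the right-hand side is
  $o(\alpha p^{3/2}\sqrt{\beta+p})+o(\alpha^2p)$. By \eqref{eq:beta} and $\alpha<10p$, this is $o(\alpha\beta)$, a contradiction.
\end{proof}

\section{Approximately Strongly Regular Graphs}\label{sec:asrg}

\subsection{The Krein Bound}

\begin{proof}[Proof of Theorem \ref{thm:krein}]
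  We have $r(r+d)=k-\mu$, so $r\leq k/d\leq\sqrt d\leq d$. Hence, $d\leq r-s=2r+d\leq3d$.
  As $\gamma\leq p=o(1)$ and $d\leq\mu\leq\min(k,\Delta)$, we get $3\gamma(r-s)=o(\Delta)$ and $r+\gamma\leq(1+p)k/d$.
  So the left-hand side in Proposition \ref{prop:krein} is at most $(1+o(1))\Delta v\sigma^2$.
  The last factor on its right-hand side is at least $k(1-k^2/d^3-o(1))$.
\end{proof}

\subsection{The Absolute Bound}

\begin{proof}[Proof of Theorem \ref{thm:abs}]
  Apply Proposition \ref{prop:abs} with $\alpha=d/k$. Let $u$ be a restricted eigenvalue and let
  $\nu=(u-r)(u-s)$ be the corresponding eigenvalue of $E$. The corresponding eigenvalue of $D$ is
  \[
    \frac{u^2-du}{kv}=\frac{k-\mu+\nu}{kv}.
  \]
  The $\nu$ sum to $\tr(E)=0$. Hence,
  \[
    k^2\eps^2=\frac{(v-1)(k-\mu)^2+\tr(E^2)}{v^2}\leq\frac{k^2}v+\sigma^2.
  \]
  Finally, $k^2\alpha^4p=d^4/(kv)$ and $k^2\alpha^2p^2=d^2k^2/v^2$.
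\end{proof}

\section{Examples}\label{sec:ex}

The {\it $t$-fold blow-up} of a graph replaces each vertex by a coclique of size $t$ and each edge
by a complete bipartite graph. It multiplies all eigenvalues by $t$ and adds zeros.
We read off $d$ and $\sigma$ from the restricted eigenvalues $u$ by
\begin{equation}\label{eq:read}
  (v-k-1)(\lambda-\mu)=k-\lambda+\frac1k\sum_uu^3,\qquad\tr(E^2)\leq\sum_u(u^2-xu-y)^2
\end{equation}
for all real $x,y$. The first formula follows from $\tr(A^3)=vk\lambda$. The second holds because
$E$ is the component of $A^2$ orthogonal to $I$, $A$, and $J$.
If all edges lie in equally many triangles, then we can take $\sigma^2=\tr(E^2)/(v(v-k-1))$.

\subsection{Quotients of Affine Polar Graphs}\label{sec:ex_krein}

\begin{Proposition}\label{prop:ex}
  Let $q\leq Q$ be powers of $2$ with $q\to\infty$, and let $t\geq1$ be an integer. There are approximately strongly regular graphs with
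  \[
    v=tqQ^3,\quad k=t(Q-1)Q^2,\quad\mu-\lambda\sim tQ^2,\quad
    \sigma^2\leq\Big(1-\frac{k^2}{d^3}+o(1)\Big)\frac{d^3}v.
  \]
\end{Proposition}
\begin{proof}
  Let $N$ and $\mathrm{Tr}$ be the norm and the trace from $\Ff_{Q^2}$ to $\Ff_Q$, and let $H$ be an additive
  subgroup of index $q$ in $\Ff_Q$. Let $\Gamma_0$ be the Cayley graph on $\Ff_Q\times\Ff_{Q^2}\times\Ff_Q/H$ with connection set
  \[
    \{(a,b,N(b)/a+H):a\neq0\}.
  \]
  For $H=0$ this is the cone over an elliptic quadric with one line removed. The group automorphisms
  \[
    (a,b,x)\mapsto(a,\,b+aw,\,x+\mathrm{Tr}(w^Qb)+aN(w)),\qquad(a,b,x)\mapsto(N(z)a,\,zb,\,x),
  \]
  where $w,z\in\Ff_{Q^2}$ and $z\neq0$, generate a group which is transitive on the connection set.
  So all edges lie in equally many triangles.

  Let $\psi$ be a nontrivial additive character of $\Ff_Q$. The eigenvalues of $\Gamma_0$ are
  \[
    \sum_{a\neq0}\sum_b\psi\big(ea+\mathrm{Tr}(w^Qb)+yN(b)/a\big),
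  \]
  where $e\in\Ff_Q$, $w\in\Ff_{Q^2}$, and $y$ is one of the $q$ elements with $\psi(yH)=1$.
  For $y\neq0$, completing the square shows that the inner sum is $-Q\psi(a(e+N(w)/y))$.
  The case $y=0$ is immediate. So the nonzero restricted eigenvalues are $-Q(Q-1)$, $Q$, and $-Q^2$, with
  multiplicities $(q-1)Q^2$, $(q-1)(Q-1)Q^2$, and $Q-1$.

  Let $\Gamma$ be the $t$-fold blow-up of $\Gamma_0$. Then $\sum u^3\sim-t^3qQ^8$, so $\mu-\lambda\sim tQ^2$ by \eqref{eq:read},
  and $k^2/d^3\sim1/t$. The quantity $u^2+tQ(Q-1)u$ equals $t^2Q^3$ for $(1-o(1))v/t$ restricted eigenvalues
  and vanishes for all others. Taking its mean for $y$ in \eqref{eq:read} gives $\tr(E^2)\leq(1-1/t+o(1))t^4qQ^9$.
  Hence, $\sigma^2\leq(1-1/t+o(1))t^2Q^3/q$, and $t^2Q^3/q\sim d^3/v$.
\end{proof}

The parameters in Theorem \ref{thm:krein} satisfy $k^{2/3}\leq d\leq\mu\leq(1+o(1))k^2/v$.
Choosing $q$, $Q$, and $t$ of the orders $v/k$, $k/d$, and $d^3/k^2$ matches any such $(v,k,d)$ up to constant factors.

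\subsection{Latin Square Graphs and Unbiased Bases}\label{sec:ex_abs}

Let $q\to\infty$ be a prime power and $2\leq m\leq q^{1/3}$. Join two points of $\Ff_q^2$ if they determine one of $m$ fixed directions.
This is an SRG of degree $m(q-1)$ with restricted eigenvalues $q-m$, of multiplicity $m(q-1)$, and $-m$.
Its $t$-fold blow-up has $v=tq^2$, $k\sim tmq$, and $\lambda-\mu\sim tq$.
With $x=t(q-m)$ and $y=0$ in \eqref{eq:read} we get
\[
  \sigma^2\leq(1+o(1))t^2m^2=(1+o(1))d^2k^2/v^2.
\]
Up to constant factors, this covers all parameters with $\sqrt v\leq d\leq k/2$ and $k^3\leq vd^2$.

\medskip

If $Q$ is a power of $4$, then $\Rf^Q$ has $n=Q/2$ orthonormal bases such that vectors of different bases have inner
product $\pm Q^{-1/2}$, see \cite{CCKS}. Take these vectors and their negatives as vertices, adjacent if their inner product is $Q^{-1/2}$.
On even functions, the adjacency matrix acts as that of the complete multipartite graph with $n$ parts of size $Q$. On odd functions,
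it acts as $\sqrt Q(G-I)$, where $G$ is the Gram matrix of the $nQ$ vectors. So the nonzero restricted eigenvalues are
$(n-1)\sqrt Q$, $-\sqrt Q$, and $-Q$, with multiplicities $Q$, $(n-1)Q$, and $n-1$.
The $t$-fold blow-up has $v=tQ^2$, $k\sim v/2$, and $\lambda-\mu\sim\frac12tQ^{3/2}$. With $x=t(n-1)\sqrt Q$ and $y=0$ in \eqref{eq:read} we get
$\tr(E^2)=O(t^4Q^6)$. Thus,
\[
  \sigma^2=O(t^2Q^2)=O\big(d^4/(kv)\big).
\]
So each of the two terms in Theorem \ref{thm:abs} is attained up to a constant factor.

\section{Some Applications}\label{sec:app}

\subsection{Strongly Regular Graphs}

We use two results on a primitive SRG whose smallest eigenvalue $-m$ is an integer.
Neumaier \cite[Theorem 3.1]{Ne} showed that $\mu\leq m^3(2m-3)$.
Koolen, Lv, Markowsky, and Park \cite{KLMP} showed that
\begin{equation}\label{eq:KLMP}
  \lambda\leq\tfrac83m(\mu-1)-\tfrac23\mu+3m-\tfrac{10}3,
\end{equation}
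unless the graph is a Latin square graph or the block graph of a Steiner system.

\begin{proof}[Proof of Corollary \ref{cor:srg}]
  Conference graphs have $r=m-1$ and $v=(2m-1)^2$, so both claims hold for them.
  Otherwise, $m\geq2$ is an integer. Recall that $k=\mu+rm$, $\lambda-\mu=r-m$, and $\mu v=(k-r)(k+m)\leq2k^2$.

  (i) If $r\leq m$, then $r\leq\sqrt k$. If $k>v/2$, then Pyber's bound $r<v^{1/4}k^{1/2}$ gives $r=O(k^{3/4})$.
  In the remaining case, $0<d\leq r\leq k/2$ and $m\leq\sqrt k$. Theorem \ref{thm:abs} with $\sigma=0$ gives
  $\min(d^4/k^3,d^2/v)\leq4/c_0$. So $r=d+m=O(k^{3/4}+\sqrt v)$.

  (ii) Suppose that $r\geq Cm^3$ for a large absolute constant $C$. By Neumaier's bound, $k\leq3rm$, so
  $k^{3/4}\leq(27/C)^{1/4}r$. For $C$ large enough, (i) therefore gives $r=O(\sqrt v)$. Hence, $\mu\leq2k^2/v=O(m^2)$.
  By \eqref{eq:KLMP}, we always have $r=O(m\mu)$. So $r=O(m^3)$ in any case.
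  Then $k=\mu+rm$ is both $O(m^4)$ and $O(m^2\mu)$, so $v\leq2k^2/\mu=O(m^6)$.
\end{proof}

\subsection{Large Caps}

A {\it cap} is a set $\cC$ of points of $\PG(n,q)$ with no three on a line. For a point $x\notin\cC$, let $h_x$ be the number
of lines through $x$ which contain two points of $\cC$. We write $\Var(h)$ for the variance of $h_x$ over all such $x$.
We assume $n\geq2$, $q\geq3$, and $q^n\to\infty$, so that either $q$ or $n$ may be fixed.

\begin{Proposition}\label{prop:caps}
  A cap of size $t=\omega(q^{(3n-1)/4})$ in $\PG(n,q)$ satisfies
  \[
    \Var(h)\geq(\tfrac14-o(1))\,(q-1)^7\,t^6\,q^{-4n-4}.
  \]
\end{Proposition}
\begin{proof}
  As in \cite[\S5.1]{Ih}, join two vectors of $\Ff_q^{n+1}$ if their difference spans a point of $\cC$.
  Then $v=q^{n+1}$ and $k=t(q-1)$. Adjacent vertices have $q-2$ common neighbors. Two vertices whose difference
  spans $x\notin\cC$ have $2h_x\leq t$ common neighbors. So we can take $\sigma^2=4\Var(h)$ and $\Delta=t$.

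  We have $k=o(v)$. For $q\to\infty$ this follows from $t=O(q^{n-1})$, and for bounded $q$ from \cite{EG}.
  Thus, $\mu\sim k^2/v=\omega(q)$, so $d\sim k^2/v$ and $k^2/d^3=O(q^{3n-1}/t^4)=o(1)$.
  Theorem \ref{thm:krein} gives $4\Var(h)\geq(1-o(1))(q-1)k^6/v^4$.
\end{proof}

\begin{Corollary}
  Let $\cC$ be a cap in $\PG(n,q)$. If $\Var(h)=O(q^{n/2+3})$, then $|\cC|=O(q^{3n/4})$.
  If $\Var(h)=O(q^{(n+3)/2})$, then $|\cC|=O(q^{(3n-1)/4})$.
\end{Corollary}

For the first conclusion, \cite[Cor.~5.4]{Ih} requires $\Var(h)=o(q^{n/4})$, or else $\Var(h)=o(q^{n/2})$ together with
$1$-walk-regularity and flatness.

\subsection{Clique-free Graphs}

The following needs no assumption on the eigenvalues. Its proof combines Theorem \ref{thm:krein}
with the passage to neighborhoods used by Alon and Krivelevich \cite{AK}.

\begin{Proposition}\label{prop:Km}
  Fix $m\geq3$. A family of $K_m$-free approximately strongly regular graphs with $k=o(v)$ and
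  $k=\omega(v^{1-\frac1{3m-5}})$ has $\sigma=\Omega(kp^{(3m-5)/2})$.
\end{Proposition}
\begin{proof}
  By assumption, $vp^{3m-5}\to\infty$. Suppose that $\sigma^2=o(v^2p^{3m-3})$ along a subsequence.
  If $\mu-\lambda=\Omega(vp^{m-1})$ along a further subsequence, then $k^2/d^3\to0$, and Theorem \ref{thm:krein} gives a contradiction.
  So $|s|\leq\max(\mu-\lambda,0)+\sqrt k=o(vp^{m-1})$.

  Put $\tau=2|s|$, $\varphi(u)=\max(0,-u-\tau)^4$, and $B=A-pJ$. If $u<-\tau$, then $(u-r)(u-s)\geq u^2/2$.
  Hence, $\tr\,\varphi(B)\leq4\,\tr(E^2)=o(v^4p^{3m-3})$. Let $V_0$ be the set of vertices $a$ with
  $\varphi(B)_{aa}\leq\frac2v\tr\,\varphi(B)$. Then $|V_0|\geq v/2$.

  Let $X\subseteq V_0$ have size $x=\Omega(vp^{m-3})$, and let $A_X$ and $B_X$ be the principal submatrices on $X$.
  Then $\tau=o(xp^2)$. As $\varphi$ is convex, Jensen's inequality, applied to each eigenvector of $B_X$, gives
  \[
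    \tr\,\varphi(B_X)\leq\sum_{a\in X}\varphi(B)_{aa}=o(xv^3p^{3m-3})=o(x^4p^6).
  \]
  In particular, all eigenvalues of $B_X$ are at least $-o(xp)$. So the subgraph on $X$ has average degree $k_X\geq(1-o(1))px$.

  Start with $X=V_0$, and replace $X$ by the neighborhood in $X$ of a vertex of maximal degree. After $m-3$ such steps,
  we have a triangle-free set $X$ of size $\Omega(vp^{m-3})$. The eigenvalues $w$ of $A_X$ satisfy $\sum w^3=0$ and $\sum w^2=xk_X$, and the largest is at least $k_X$.
  As $B_X\preceq A_X$ and $\varphi$ is nonincreasing, $\sum_{w<-2\tau}w^4\leq16\,\tr\,\varphi(A_X)=o(x^4p^6)$. By the Cauchy--Schwarz inequality,
  \[
    k_X^3\leq\sum_{w<0}|w|^3\leq2\tau xk_X+(xk_X)^{1/2}\,o(x^2p^3)=o(k_X^3),
  \]
  a contradiction.
\end{proof}

\begin{Corollary}\label{cor:Km}
  Let $0\leq i\leq m-3$, and let $\Gamma$ be $K_m$-free with $k=\omega(v^{1-\frac1{3m-2i-5}})$.
  Suppose that the common neighborhood of some clique of size $i$ is approximately strongly regular with parameters
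  $(v_i,k_i,\lambda_i,\mu_i;\sigma_i)$, where $k_i=\Omega(kp^i)$, $k_i/v_i=\Omega(p)$, and $k_i=o(v_i)$.
  Then $\sigma_i=\Omega(kp^{(3m-i-5)/2})$.
\end{Corollary}
\begin{proof}
  The common neighborhood is $K_{m-i}$-free, and $v_i(k_i/v_i)^{3(m-i)-5}=\Omega(vp^{3m-2i-5})$ tends to infinity.
  Apply Proposition \ref{prop:Km} to it.
\end{proof}

The conditions on $k_i$ and $v_i$ follow from property (P1) of \cite[\S5.2]{Ih}. The general bound in \cite[Prop.~5.8]{Ih} is
$\sigma_i=\Omega(k^{1/2}p^{3m/2-2-i})$. Corollary \ref{cor:Km} is larger by a factor of $\sqrt{vp^i}$,
and it needs neither optimal pseudorandomness nor the eigenvalue condition (P2) assumed there.

\section{Future Work}

Theorem \ref{thm:abs} leaves a gap when $vd^2=o(k^3)$ and $k=o(v)$. To show that it is tight there,
one would need a sparse analog of the graphs from unbiased bases in \S\ref{sec:ex_abs}.
We also made no attempt to estimate $c_0$. Explicit constants in Corollary \ref{cor:srg} would be of interest.

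\smallskip

Ihringer \cite[\S6]{Ih} suggests that his bounds on caps and, for $m\geq5$, on optimally pseudorandom $K_m$-free graphs
might hold with no assumption on the variance. We do not decide this. For $m=4$, Han, Ihringer, and Van Maldeghem \cite{HIV}
recently constructed optimally pseudorandom graphs which meet the Alon--Krivelevich bound.
By Proposition \ref{prop:ex}, a further improvement of the Krein argument has to use more than the parameters $v$, $k$, and $d$.

\begin{thebibliography}{99}

\bibitem{AK}
N. Alon and M. Krivelevich,
{\it Constructive bounds for a Ramsey-type problem},
Graphs Combin. {\bf 13} (1997) 217--225.

\bibitem{BW}
L. Babai and J. Wilmes,
{\it Asymptotic Delsarte cliques in distance-regular graphs},
J. Algebraic Combin. {\bf 43} (2016) 771--782.

\bibitem{BPR}
A. V. Bondarenko, A. Prymak, and D. Radchenko,
{\it Non-existence of $(76,30,8,14)$ strongly regular graph},
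Linear Algebra Appl. {\bf 527} (2017) 53--72.

\bibitem{BvM}
A. E. Brouwer and H. Van Maldeghem,
{\it Strongly Regular Graphs},
Cambridge University Press, 2022.

\bibitem{CCKS}
A. R. Calderbank, P. J. Cameron, W. M. Kantor, and J. J. Seidel,
{\it $\mathbb{Z}_4$-Kerdock codes, orthogonal spreads, and extremal Euclidean line-sets},
Proc. London Math. Soc. {\bf 75} (1997) 436--480.

\bibitem{CGS}
P. J. Cameron, J. M. Goethals, and J. J. Seidel,
{\it The Krein condition, spherical designs, Norton algebras and permutation groups},
Indag. Math. {\bf 40} (1978) 196--206.

\bibitem{DGS}
Ph. Delsarte, J. M. Goethals, and J. J. Seidel,
{\it Spherical codes and designs},
Geom. Dedicata {\bf 6} (1977) 363--388.

\bibitem{EG}
J. S. Ellenberg and D. Gijswijt,
{\it On large subsets of $\Ff_q^n$ with no three-term arithmetic progression},
Ann. of Math. {\bf 185} (2017) 339--343.

\bibitem{HIV}
J. Han, F. Ihringer, and H. Van Maldeghem,
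{\it Optimally pseudorandom $K_4$-free graphs},
arXiv:2609.32461 (2026).

\bibitem{Ih}
F. Ihringer,
{\it Approximately strongly regular graphs},
arXiv:2205.05792, version dated 9 August 2022.

\bibitem{JMTZ}
Z. Jin, A. Milojevi\'c, I. Tomon, and S. Zhang,
{\it From small eigenvalues to large cuts, and Chowla's cosine problem},
arXiv:2509.03490 (2025).

\bibitem{KLMP}
J. H. Koolen, C. Lv, G. Markowsky, and J. Park,
{\it An improved bound for strongly regular graphs with smallest eigenvalue $-m$},
arXiv:2506.04964 (2025).

\bibitem{Me}
K. Metsch,
{\it Improvement of Bruck's completion theorem},
Des. Codes Cryptogr. {\bf 1} (1991) 99--116.

\bibitem{Ne}
A. Neumaier,
{\it Strongly regular graphs with smallest eigenvalue $-m$},
Arch. Math. {\bf 33} (1979) 392--400.

\bibitem{Py}
L. Pyber,
{\it Large connected strongly regular graphs are Hamiltonian},
arXiv:1409.3041 (2014).

\bibitem{Sp}
D. A. Spielman,
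{\it Faster isomorphism testing of strongly regular graphs},
Proc. 28th ACM Symposium on Theory of Computing (1996) 576--584.

\end{thebibliography}
\end{document}
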